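\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Flat boundaries without dimension drop]{A short construction of Ahlfors regular flat boundaries without dimension drop for harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Cai, Jeznach and Tolsa recently proved that each $s\in(0,1/2)$ is the dimension of an Ahlfors regular compact set $K\subset\R$ on which the harmonic measure of $\C\setminus K$ is comparable to $\cH^s$. We give a short proof of their theorem by a different construction. Starting from $[0,1]$, we replace a triadic interval $I$ by its middle third if the current Green function is at most $|I|^s$ near $I$, and we keep all three thirds otherwise. The estimates follow from the maximum principle, Harnack's inequality and Jensen's formula.
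\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K\subset\C$ be a compact set of positive logarithmic capacity, with empty interior and connected complement. The harmonic measure of $\C\setminus K$ with pole at infinity is the probability measure $\omega^\infty$ on $K$ determined by
\[
u_f(\infty)=\int_K f\,d\omega^\infty,\qquad f\in C(K),
\]
where $u_f$ is the Perron solution of the Dirichlet problem in $(\C\cup\{\infty\})\setminus K$ with data $f$. Its \textit{dimension} is
\[
\dim_{\cH}\omega^\infty=\inf\{\dim_{\cH}F \;:\; F\subset K\text{ Borel},\ \omega^\infty(F)=1\}.
\]

Harmonic measure often occupies only a small part of the boundary. Following Makarov's work on simply connected domains \cite{Mak85}, Jones and Wolff \cite{JW88} showed that in the plane its dimension never exceeds $1$. The strict inequality $\dim_{\cH}\omega^\infty<\dim_{\cH}K$, known as \textit{dimension drop}, also holds for many Cantor sets of dimension at most $1$ \cite{Car85,Vol93,Bat96,BZ15}. One may therefore ask whether it holds for all sets of fractional dimension $s$ that are $s$-Ahlfors regular, meaning that
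\[
C^{-1}r^s\le\cH^s(K\cap B(x,r))\le Cr^s,\qquad x\in K,\quad 0<r<\diam K.
\]
Positive results under non-flatness assumptions can be found in \cite{Azz20,CT26}.

For subsets of a line, the answer depends on $s$. Tolsa \cite{Tol24} established dimension drop for $1/2\le s<1$, while David, Jeznach and Julia \cite{DJJ23} found counterexamples for $0<s<0.2497$. Cai, Jeznach and Tolsa then closed the gap with the following result.

\begin{theorem}[{\cite[Theorem 1.1]{CJT26a}}]\label{thm:main}
Let $0<s<1/2$. There are a compact $s$-Ahlfors regular set $K\subset\R$ and a constant $C\ge1$ such that the harmonic measure of $\C\setminus K$ with pole at infinity satisfies
\[
C^{-1}\cH^s(F)\le\omega^\infty(F)\le C\,\cH^s(F)\qquad\text{for every Borel set }F\subset K.
\]
In particular, $\dim_{\cH}\omega^\infty=s$.
\end{theorem}

The same authors obtain every $s\in(0,1)$ when $K$ is allowed to leave the line \cite{CJT26b}. The purpose of this paper is to give a short proof of Theorem \ref{thm:main}. It uses no result from the papers above, and relies only on the textbook facts recalled in Section \ref{sec:prelim}.

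\subsection{Idea of the construction}

In \cite{DJJ23} and \cite{CJT26a} the measure is prescribed in advance. Each of the $N^n$ pieces of generation $n$ of a Cantor set receives mass $N^{-n}$, and the pieces are positioned so that the logarithmic potential becomes constant on the limit set. To approach $s=1/2$, the authors of \cite{CJT26a} take $N$ large, place the pieces near Chebyshev nodes, and cancel the Taylor expansion of the potential to high order by polynomial deformations.

We prescribe neither the masses nor the number of pieces. Our $n$-th approximation $K_n$ is a union of triadic intervals of length $3^{-n}$, with Green function $G_n$. To obtain $K_{n+1}$ we apply one rule to each of these intervals $I$:
\begin{center}
\textit{remove the two outer thirds of $I$ if and only if $G_n\le|I|^s$ near $I$.}
\end{center}
Since we only cut where $G_n$ is small, the Green function increases by $O(3^{-ns})$ at this step. Hence the Green function $G$ of $K=\bigcap_nK_n$ is $O(3^{-ns})$ on $K_n$, and so the \textit{minimum} of $G$ on a circle of radius $r$ centered at $x\in K$ is $O(r^s)$. For $s<1/2$, a classical argument turns this into the bound $\omega^\infty(B(x,r))\lesssim r^s$. This is the only place where the restriction on $s$ enters, in the form $\cos\pi s>0$.

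For the opposite bound, we go back to the last ancestor of a given interval that was left uncut. The Green function is large near that ancestor, so there is substantial harmonic measure near each point of $K$ inside it. From the next generation on the construction does not branch, and so this mass is not divided further. The Ahlfors regularity of $K$ is a consequence of the two bounds.

Several ingredients have earlier sources. The principle of correcting harmonic measure one generation at a time, by changing the capacity of the pieces, is that of \cite{DJJ23}. The introduction of that paper also reports an unpublished example of Bishop, not Ahlfors regular, on which harmonic and Hausdorff measures are comparable; we have not seen his construction. Modifying a boundary according to a stopping rule for harmonic measure is a central idea of \cite{JW88}. Finally, the proof of Lemma \ref{lem:upper} is the radial projection argument behind the $\cos\pi\rho$ theorem and Beurling's projection theorem; see \cite[Chapter 6]{Hay89} and \cite[Section 4.5]{Ran95}.

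\subsection{Notation and conventions}

Throughout, $s\in(0,1/2)$ is fixed. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $s$. The disc $B(x,r)\subset\C$ is open. A \textit{triadic interval} of generation $n$ is a closed interval $[k3^{-n},(k+1)3^{-n}]$ with $k\in\mathbb Z$. If $I$ is an interval of length $|I|$ and midpoint $x_I$, we set
\[
D_I=B(x_I,|I|).
\]

\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls the standard facts that we need. In Section \ref{sec:construction} we define $K$ and estimate its Green function; the main step is Lemma \ref{lem:key}. Section \ref{sec:measure} contains the upper and lower bounds for harmonic measure and ends with the proof of Theorem \ref{thm:main}.

\subsection{AI Disclosure}

The argument and the text of this paper were produced by an AI model.

\section{Green functions and preliminary facts}\label{sec:prelim}

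Let $E\subset\R$ be compact. We call $G:\C\to[0,\infty)$ a \textit{continuous Green function for $E$} if $G$ is continuous, vanishes on $E$, is harmonic in $\C\setminus E$, and satisfies $G(z)=\log|z|+O(1)$ as $z\to\infty$. We use three standard facts. For the first two see \cite[Sections 3.6, 4.2--4.4 and 5.2]{Ran95}, and for the third see \cite[Theorem 6.9]{Mat95}.

\begin{itemize}
\item[(F1)] Every nonempty finite union of nondegenerate compact intervals has a continuous Green function. For $[-1,1]$ it is $\log|z+\sqrt{z^2-1}|$, with the branch for which this is nonnegative.

\item[(F2)] If $E$ has a continuous Green function $G$, then $E$ has positive capacity, and the harmonic measure $\omega$ of $\C\setminus E$ with pole at infinity satisfies
\[
G(z)=\int\log|z-t|\,d\omega(t)-\log\capa E,\qquad z\in\C.
\]

\item[(F3)] Let $\mu$ be a Borel measure on $E$ with $C^{-1}r^s\le\mu(B(x,r))\le Cr^s$ for all $x\in E$ and $0<r\le1$. Then $\mu(F)$ and $\cH^s(F)$ are comparable for all Borel sets $F\subset E$, with constants depending only on $C$ and $s$.
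\end{itemize}

\begin{lemma}[Basic identities]\label{lem:basic}
Let $E$, $G$ and $\omega$ be as in \textup{(F2)}, and let $x\in E$. Then $t\mapsto\log|x-t|$ is $\omega$-integrable, and
\begin{align}
G(z)&=\int\log\frac{|z-t|}{|x-t|}\,d\omega(t), && z\in\C,\label{eq:rep}\\
G(a+ib)&\le G(a+ib'), && a,b\in\R,\ |b|\le b',\label{eq:vertical}\\
\frac1{2\pi}\int_0^{2\pi}G(x+re^{i\phi})\,d\phi&=\int_0^r\omega(B(x,\rho))\,\frac{d\rho}{\rho}, && r>0.\label{eq:jensen}
\end{align}
\end{lemma}

\begin{proof}
The integrability and \eqref{eq:rep} follow from (F2) and $G(x)=0$. Since $\omega$ is supported on $\R$, \eqref{eq:rep} implies \eqref{eq:vertical}. The mean of the integrand in \eqref{eq:rep} over the circle $|z-x|=r$ is $\log^+(r/|x-t|)$, so Fubini's theorem gives Jensen's formula \eqref{eq:jensen}.
\end{proof}

\section{The construction}\label{sec:construction}

We define nonempty families $\cI_n$ of triadic intervals of generation $n$, beginning with $\cI_0=\{[0,1]\}$. Given $\cI_n$, let $K_n$ be the union of its intervals and let $G_n$ be the continuous Green function for $K_n$. Call $I\in\cI_n$ \textit{light} if
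\[
G_n\le|I|^s\quad\text{on }\overline{D_I},
\]
and \textit{heavy} otherwise. A light interval has one child, its closed middle third. A heavy interval has three children, its three closed thirds. Let $\cI_{n+1}$ consist of all children of the intervals in $\cI_n$. Then $K_{n+1}\subset K_n$, and we put
\[
K=\bigcap_{n\ge0}K_n.
\]
Note that $[0,1]$ is heavy, because $G_0(\frac12+i)=\log(2+\sqrt5)>1$ by (F1).

\begin{lemma}[Key estimate]\label{lem:key}
There is an absolute constant $C_0$ such that, for all $n\ge0$,
\[
0\le G_{n+1}-G_n\le C_0\,3^{-ns}\quad\text{in }\C.
\]
\end{lemma}

\begin{proof}
Let $H=\max_{K_n}G_{n+1}$. The function $G_{n+1}-G_n$ is continuous and bounded in $\C$, and it is harmonic in $\C\setminus K_n$, hence also at infinity. On $K_n$ its values lie in $[0,H]$. By the maximum principle,
\begin{equation}\label{eq:H}
0\le G_{n+1}-G_n\le H\quad\text{in }\C.
\end{equation}
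It remains to bound $H$, and we may assume $H>0$. Heavy intervals of $\cI_n$ are contained in $K_{n+1}$, where $G_{n+1}$ vanishes. Thus $H=\max_IG_{n+1}$ for some light interval $I\in\cI_n$.

Let $J$ be the middle third of $I$. Let $u\in C(\overline{D_I})$ be harmonic in $D_I\setminus J$, with $u=0$ on $J$ and $u=1$ on $\partial D_I$. Since $I$ is a compact subset of $D_I$, the strong maximum principle gives
\[
\theta\coloneqq\max_Iu<1.
\]
By translation and scaling, $\theta$ is an absolute constant.

Now $G_{n+1}$ is subharmonic by (F2), and it vanishes on $J$. By \eqref{eq:H} and the lightness of $I$, it is at most $H+3^{-ns}$ on $\partial D_I$. Therefore $G_{n+1}\le(H+3^{-ns})u$ in $D_I$. Taking the maximum over $I$, we get
\[
H\le\theta\,(H+3^{-ns}),
\]
which proves the lemma with $C_0=\theta/(1-\theta)$.
\end{proof}

\begin{lemma}[The limiting Green function]\label{lem:limit}
The functions $G_n$ increase to a continuous Green function $G$ for $K$. There is a constant $A>0$, depending only on $s$, such that
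\begin{equation}\label{eq:min}
\min\{G(x-r),\,G(x+r)\}\le Ar^s,\qquad x\in K,\quad r>0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:key}, the $G_n$ increase and converge uniformly in $\C$ to a continuous function $G$, with
\begin{equation}\label{eq:tail}
0\le G-G_n\lesssim3^{-ns}.
\end{equation}
Clearly $G=0$ on $K$. A closed disc that misses $K$ misses $K_n$ for all large $n$, so $G$ is harmonic in $\C\setminus K$. Also $G-G_0$ is bounded. This proves the first assertion.

Let $x\in K$. If $0<r\le1/2$, choose $n\ge0$ with $3^{-n-1}<2r\le3^{-n}$. The point $x$ belongs to an interval of $\cI_n$, and this interval has length at least $2r$, so it contains one of the points $x\pm r$. At that point $G_n=0$, and \eqref{eq:tail} gives $G\lesssim3^{-ns}\lesssim r^s$. If $r>1/2$, then \eqref{eq:tail} with $n=0$ gives $G(x+r)\lesssim\log(2+r)\lesssim r^s$.
\end{proof}

\section{Harmonic measure estimates}\label{sec:measure}

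From now on $\omega=\omega^\infty$ is the harmonic measure of $\C\setminus K$ with pole at infinity. By Lemma \ref{lem:limit}, both (F2) and Lemma \ref{lem:basic} apply to $K$, $G$ and $\omega$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
For all $x\in K$ and $r>0$,
\[
\omega(B(x,r))\le C_1r^s,\qquad\text{where}\quad C_1=\frac{A}{(\log2)\cos\pi s}.
\]
\end{lemma}

\begin{proof}
Fix $x\in K$ and define
\[
v(z)=\int\log\left|1+\frac{z}{|x-t|}\right|d\omega(t),\qquad z\in\C.
\]
Up to a finite additive constant, $v(z)$ equals $\int\log|z-w|\,d\nu(w)$, where $\nu$ is the image of $\omega$ under $t\mapsto-|x-t|$. Hence $v$ is subharmonic in $\C$, and $v(z)=\log|z|+O(1)$ at infinity. Moreover $v(0)=0$. For $r>0$ we have $\bigl||x-t|-r\bigr|\le|x\pm r-t|$ for both signs, so \eqref{eq:rep} and \eqref{eq:min} give
\[
v(-r)\le\min\{G(x-r),\,G(x+r)\}\le Ar^s.
\]

We compare $v$ with
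\[
h(\rho e^{i\phi})=A\rho^s\,\frac{\cos s\phi}{\cos\pi s},\qquad\rho\ge0,\quad|\phi|\le\pi.
\]
This function is continuous in $\C$ and harmonic in $\C\setminus(-\infty,0]$. Because $s<1/2$, it satisfies $h(z)\ge A|z|^s$. Thus $v-h$ is upper semicontinuous in $\C$, subharmonic off $(-\infty,0]$, nonpositive on $(-\infty,0]$, and tends to $-\infty$ at infinity. By the maximum principle, $v\le h$ in $\C$. Evaluating at $z=r>0$, we obtain
\[
(\log2)\,\omega(B(x,r))\le\int\log\left(1+\frac r{|x-t|}\right)d\omega(t)=v(r)\le h(r)=\frac{Ar^s}{\cos\pi s}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

We first treat the scales at which the construction branches.

\begin{lemma}[Heavy intervals]\label{lem:heavy}
If $I\in\cI_m$ is heavy and $x\in K\cap I$, then
\[
\omega(B(x,|I|/9))\gtrsim|I|^s.
\]
\end{lemma}

\begin{proof}
Since $I$ is heavy and $G\ge G_m$, there is a point $a+ib\in\overline{D_I}$ with $G(a+ib)>|I|^s$. Here $|a-x|\le2|I|$ and $|b|\le|I|$, so $G(a+i|I|)>|I|^s$ by \eqref{eq:vertical}.

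The function $w\mapsto G(x+|I|w)$ is nonnegative and harmonic in the upper half-plane. We have just seen that it exceeds $|I|^s$ at some point of the rectangle $[-2,2]\times[\frac1{18},1]$. By Harnack's inequality it is at least $c_0|I|^s$ on the whole rectangle, where $c_0>0$ is absolute. The rectangle contains one third of the circle $|w|=1/9$.

Put $r=|I|/9$. By \eqref{eq:jensen} and Lemma \ref{lem:upper}, for every $\delta\in(0,1)$,
\[
\frac{c_0}3|I|^s
\le\left(\int_0^{\delta r}+\int_{\delta r}^r\right)\omega(B(x,\rho))\,\frac{d\rho}\rho
\le\frac{C_1\delta^s}s\,|I|^s+\omega(B(x,r))\log\frac1\delta.
\]
The lemma follows on fixing $\delta=\delta(s)$ so small that $C_1\delta^s/s\le c_0/6$.
\end{proof}

\begin{lemma}\label{lem:lower}
For all $x\in K$ and $0<r\le1$, we have $\omega(B(x,r))\gtrsim r^s$.
\end{lemma}

\begin{proof}
Choose $n\ge1$ with $3^{-n}<r\le3^{-n+1}$, and an interval $I_n\in\cI_n$ containing $x$. Then $I_n\subset B(x,r)$. For $k<n$, let $I_k\in\cI_k$ be the ancestor of $I_n$. Since $I_0=[0,1]$ is heavy, there is a largest $m\le n-1$ for which $I_m$ is heavy. Set $B=B(x,3^{-m-2})$. By Lemma \ref{lem:heavy},
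\[
\omega(B)\gtrsim3^{-ms}\ge r^s.
\]
It is therefore enough to check that $K\cap B\subset B(x,r)$.

If $m=n-1$, this holds because the radius of $B$ is less than $r$. Suppose that $m\le n-2$. The intervals $I_{m+1},\dots,I_{n-1}$ are light, so $I_n$ is the only descendant of $I_{m+1}$ in $\cI_n$. Also, $x$ belongs to $I_{m+2}$, which is the middle third of $I_{m+1}$. Hence $B\cap\R$ lies in the interior of $I_{m+1}$, and so it meets no other interval of $\cI_{m+1}$. It follows that
\[
K\cap B\subset K_n\cap B\subset I_n\subset B(x,r).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\subset[0,1]$ be the compact set of Section \ref{sec:construction}. Lemmas \ref{lem:upper} and \ref{lem:lower} give
\begin{equation}\label{eq:regular}
r^s\lesssim\omega(B(x,r))\lesssim r^s,\qquad x\in K,\quad0<r\le1.
\end{equation}
By (F3), there is $C\ge1$ with $C^{-1}\cH^s(F)\le\omega(F)\le C\,\cH^s(F)$ for all Borel sets $F\subset K$. Together with \eqref{eq:regular}, this shows that $K$ is $s$-Ahlfors regular. Finally, every Borel set $F\subset K$ with $\omega(F)=1$ satisfies $0<\cH^s(F)<\infty$, and hence $\dim_{\cH}\omega=s$.
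\end{proof}

\begin{thebibliography}{CJT26b}

\bibitem[Azz20]{Azz20}
J. Azzam, \emph{Dimension drop for harmonic measure on Ahlfors regular boundaries}, Potential Anal. \textbf{53} (2020), 1025--1041.

\bibitem[Bat96]{Bat96}
A. Batakis, \emph{Harmonic measure of some Cantor type sets}, Ann. Acad. Sci. Fenn. Math. \textbf{21} (1996), 255--270.

\bibitem[BZ15]{BZ15}
A. Batakis and A. Zdunik, \emph{Hausdorff and harmonic measures on non-homogeneous Cantor sets}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 279--303.

\bibitem[CJT26a]{CJT26a}
Y. Cai, C. Jeznach, and X. Tolsa, \emph{Failure of dimension drop for harmonic measure on Ahlfors regular flat boundaries}, arXiv:2610.15805 (2026).

\bibitem[CJT26b]{CJT26b}
Y. Cai, C. Jeznach, and X. Tolsa, \emph{Failure of dimension drop for harmonic measure on Ahlfors regular boundaries of dimension close to $1$}, arXiv:2610.15759 (2026).

\bibitem[CT26]{CT26}
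Y. Cai and X. Tolsa, \emph{Dimension drop for harmonic measure on Ahlfors regular boundaries}, arXiv:2604.21047 (2026).

\bibitem[Car85]{Car85}
L. Carleson, \emph{On the support of harmonic measure for sets of Cantor type}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 113--123.

\bibitem[DJJ23]{DJJ23}
G. David, C. Jeznach, and A. Julia, \emph{Cantor sets with absolutely continuous harmonic measure}, J. \'Ec. polytech. Math. \textbf{10} (2023), 1277--1298.

\bibitem[Hay89]{Hay89}
W. K. Hayman, \emph{Subharmonic functions, Vol.~2}, London Math. Soc. Monographs 20, Academic Press, London, 1989.

\bibitem[JW88]{JW88}
P. W. Jones and T. H. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. \textbf{161} (1988), 131--144.

\bibitem[Mak85]{Mak85}
N. G. Makarov, \emph{On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. (3) \textbf{51} (1985), 369--384.

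\bibitem[Mat95]{Mat95}
P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Studies in Advanced Mathematics 44, Cambridge University Press, 1995.

\bibitem[Ran95]{Ran95}
T. Ransford, \emph{Potential theory in the complex plane}, London Math. Soc. Student Texts 28, Cambridge University Press, 1995.

\bibitem[Tol24]{Tol24}
X. Tolsa, \emph{The dimension of harmonic measure on some AD-regular flat sets of fractional dimension}, Int. Math. Res. Not. IMRN (2024); arXiv:2301.04084.

\bibitem[Vol93]{Vol93}
A. Volberg, \emph{On the dimension of harmonic measure of Cantor repellers}, Michigan Math. J. \textbf{40} (1993), 239--258.

\end{thebibliography}

\end{document}
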